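\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cg}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}

\begin{document}

\title[Semimodular varieties without finiteness]
{Congruence semimodular varieties without finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 08B10; Secondary: 08B05, 06C10}
\keywords{Congruence lattice, lower semimodular lattice, Mac Lane's
condition, congruence identity, Day terms}

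\begin{abstract}
We prove that every congruence lower semimodular variety is congruence
modular. This removes the finiteness hypothesis from a 1991 theorem of
Kearnes. We also prove that a variety with a nontrivial congruence
identity is congruence modular if its congruence lattices are upper
semimodular in the sense of Mac Lane, but need not be if they are
upper semimodular in the usual sense.
\end{abstract}

\maketitle

\section{Background}\label{back}

The subject of this paper is semimodularity as a condition on the
congruence lattices of a variety. Upper semimodularity holds in some
familiar varieties that are not congruence modular, such as the variety
of sets and the variety of semilattices \cite{hall}. It was studied
for varieties of semigroups by Jones \cite{jones}, and for locally
finite and regular varieties by Agliano and Kearnes \cite{ak1,ak2}.

Two results from that period say that, under a finiteness hypothesis,
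semimodularity forces modularity. The first is due to Kearnes
\cite{kearnes}: a congruence \emph{lower} semimodular variety is
congruence modular, provided that it is \emph{$2$-finite}, that is, its
$2$-generated free algebra is finite. The second comes from the
analysis in \cite{ak1}, which uses tame congruence theory
\cite{hobby-mckenzie}: a congruence \emph{upper} semimodular variety
that satisfies a nontrivial congruence identity is congruence modular,
provided that it is locally finite. To our knowledge it has remained
open whether these finiteness hypotheses are needed.

The difficulty is that semimodularity is a condition on covering
pairs. It is not inherited by sublattices, and an infinite algebraic
lattice may contain pentagons that its covering pairs do not detect.
Moreover, definitions of semimodularity that agree for finite lattices
differ for infinite ones. We consider the following questions.

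\bigskip

\noindent
{\bf Question 1.} Is every congruence lower semimodular variety
congruence modular?

\bigskip

\noindent
{\bf Question 2.} Is every congruence upper semimodular variety that
satisfies a nontrivial congruence identity congruence modular?

\bigskip

\noindent
{\bf Question 3.} Do the answers depend on which definition of
semimodularity is used?

\bigskip

Our main result is that the answer to Question 1 is yes
(Theorem~\ref{lower}). In fact, it suffices to assume lower
semimodularity for one $4$-generated algebra in the variety.

The answer to Question 2 is no. We construct a $4$-permutable variety
in a finite language that is congruence upper semimodular and is not
congruence modular (Theorem~\ref{example}). The number $4$ cannot be
lowered, since $3$-permutable varieties are congruence modular
\cite{jonsson}.

As for Question 3, both answers depend on the definition. The answer
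to Question 2 becomes yes if upper semimodularity is taken in Mac
Lane's stronger form (Theorem~\ref{maclane}). The answer to Question 1
becomes no if lower semimodularity is taken in Birkhoff's weaker form,
as the same $4$-permutable variety shows.

\section{Terminology and notation}\label{prelim}

In a lattice, $a\prec b$ means that $b$ covers $a$, and $a\preceq b$
means that $a\prec b$ or $a=b$. A lattice
\begin{itemize}
\item is \emph{upper semimodular} if $a\wedge b\prec a$ implies
$b\prec a\vee b$ (equivalently, if $a\prec b$ and $a\le c$ imply
$c\preceq b\vee c$);
\item is \emph{lower semimodular} if $a\prec a\vee b$ implies
$a\wedge b\prec b$;
\item is \emph{weakly lower semimodular} if $a\prec a\vee b$ and
$b\prec a\vee b$ together imply $a\wedge b\prec a$ and
$a\wedge b\prec b$ (this is the dual of Birkhoff's condition);
\item satisfies \emph{Mac Lane's condition} \cite{maclane} if,
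whenever $b\wedge c<a<c<a\vee b$, there is an element $d$ with
$b\wedge c<d\le b$ and $(a\vee d)\wedge c=a$.
\end{itemize}
Modular lattices have all four properties, and all four are inherited
by intervals. Mac Lane's condition implies upper semimodularity.
For lattices of finite length the converse holds, the two forms of
lower semimodularity coincide, and upper and lower semimodularity
together imply modularity. See \cite{stern} for these facts.

We write $\Con(\m A)$ for the congruence lattice of an algebra $\m A$,
and $\Cg(a,b)$ for a principal congruence. A variety is
\emph{congruence modular} if $\Con(\m A)$ is modular for each member
$\m A$, and similarly for other lattice properties. It \emph{satisfies
a nontrivial congruence identity} if all of these lattices satisfy a
common identity that fails in some lattice.

We shall use three Maltsev conditions.

\begin{thm}[Day \cite{day}]\label{day}
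A variety is congruence modular if and only if it has terms
$m_0,\dots,m_n$ satisfying $m_0(x,y,u,v)\approx x$,
$m_n(x,y,u,v)\approx v$, and
\begin{align*}
m_i(x,y,y,x)&\approx x &&\text{for all $i$},\\
m_i(x,x,y,y)&\approx m_{i+1}(x,x,y,y) &&\text{for even $i<n$},\\
m_i(x,y,y,v)&\approx m_{i+1}(x,y,y,v) &&\text{for odd $i<n$}.
\end{align*}
\end{thm}

\begin{thm}[{Kearnes and Kiss
\cite[Theorems 5.28 and 7.15]{kearnes-kiss}}]\label{kk}
A variety that satisfies a nontrivial congruence identity has terms
$f_0,\dots,f_n$ satisfying $f_0(x,y,u,v)\approx x$,
$f_n(x,y,u,v)\approx v$, and
\begin{align*}
f_i(x,y,y,y)&\approx f_{i+1}(x,y,y,y) &&\text{for even $i<n$},\\
f_i(x,x,y,y)&\approx f_{i+1}(x,x,y,y) &&\text{for odd $i<n$},\\
f_i(x,y,x,y)&\approx f_{i+1}(x,y,x,y) &&\text{for odd $i<n$}.
\end{align*}
\end{thm}

\begin{thm}[Hagemann and Mitschke \cite{hagemann-mitschke}]\label{hm}
A variety is $4$-permutable if and only if it has terms $p_1,p_2,p_3$
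satisfying $p_1(x,y,y)\approx x$, $p_3(x,x,y)\approx y$, and
$p_i(x,x,y)\approx p_{i+1}(x,y,y)$ for $i=1,2$.
\end{thm}

By a theorem of Lipparini \cite{lipparini}, every $n$-permutable
variety satisfies a nontrivial congruence identity.

\section{Semimodular and modular varieties}\label{positive}

Let $\mathcal V$ be a variety, let $\m F$ be its free algebra on
$\{x,y\}$, and let $\m C=\m C_{\mathcal V}$ be the subalgebra of
$\m F^2$ generated by
\[
(x,x),\qquad (y,x),\qquad (x,y),\qquad (y,y).
\]
Assuming that $\mathcal V$ is not congruence modular, we shall
establish three Facts about $\m C$:
\begin{enumerate}
\item[(I)] The congruence $\gamma=\Cg\big((x,x),(y,x)\big)$ does not
relate $(x,y)$ to $(y,y)$.
\item[(II)] $\Con(\m C)$ is not lower semimodular.
\item[(III)] If $\mathcal V$ satisfies a nontrivial congruence
identity, then $\Con(\m C)$ fails Mac Lane's condition.
\end{enumerate}

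Fact (I) is a standard reformulation of Day's theorem. In the language
of \cite{gumm}, it is a failure of the Shifting Lemma. We include the
proof in order to fix conventions.

\begin{lm}\label{I}
If $\gamma$ relates $(x,y)$ to $(y,y)$, then $\mathcal V$ is
congruence modular.
\end{lm}

\begin{proof}
Map the free algebra on $z_1,z_2,z_3,z_4$ onto $\m C$ by sending its
generators, in order, to $(x,y)$, $(x,x)$, $(y,x)$, $(y,y)$. The kernel
$\kappa$ relates $m$ to $m'$ exactly when $\mathcal V$ satisfies
\[
m(x,x,y,y)\approx m'(x,x,y,y)\quad\text{and}\quad
m(y,x,x,y)\approx m'(y,x,x,y).
\]
The hypothesis says that $(z_1,z_4)\in\kappa\vee\Cg(z_2,z_3)$. Choose
a chain $z_1=m_0,m_1,\dots,m_n=z_4$ with $(m_i,m_{i+1})$ in $\kappa$
for even $i$ and in $\Cg(z_2,z_3)$ for odd $i$. Neither kind of step
changes $m_i(y,x,x,y)$, so this element equals $y$ for every $i$.
Hence the $m_i$ satisfy the identities of Theorem~\ref{day}.
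\end{proof}

We need some notation for Facts (II) and (III). For
$\psi\in\Con(\m F)$ and $i=1,2$, let $\psi_i$ be the inverse image of
$\psi$ under the $i$th projection $\m C\to\m F$, and let $\eta_i$ be
the kernel of that projection. The projections are surjective, so
$\psi\mapsto\psi_i$ is an isomorphism from $\Con(\m F)$ onto the
interval above $\eta_i$ in $\Con(\m C)$.

Let $\theta=\Cg(x,y)\in\Con(\m F)$. This is the kernel of the
endomorphism of $\m F$ that sends both generators to $x$. Thus, if we
view elements of $\m F$ as binary terms, $(a,a')\in\theta$ exactly when
$\mathcal V\models a(z,z)\approx a'(z,z)$. In particular, the class
\[
X=x/\theta=y/\theta
\]
consists of the idempotent binary terms. Both $\theta_1$ and
$\theta_2$ are the kernel of the homomorphism $\m C\to\m F$ that sends
all four generators to $x$. We write $\Theta=\theta_1=\theta_2$, and
note that $\gamma\le\eta_2\le\Theta$.

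For $b\in X$, call $X\times\{b\}$ the \emph{row} of $b$. A row need
not be a subuniverse, because $\mathcal V$ need not be idempotent. The
next lemma compensates for this by placing each row inside a copy of
$\m F$.

\begin{lm}\label{rows}
For each $b\in X$ there is a homomorphism $s_b\colon\m F\to\m C$
given by $s_b(a)=\big(a,a(b,b)\big)$. It satisfies $s_b(a)=(a,b)$ for
all $a\in X$. The set $X\times X$ is contained in $C$ and is a
$\Theta$-class.
\end{lm}

\begin{proof}
The formula defines the homomorphism $\m F\to\m F^2$ with
$x\mapsto(x,b)$ and $y\mapsto(y,b)$. Since $b$ is idempotent,
\[
(x,b)=b\big((x,x),(x,y)\big)\quad\text{and}\quad
(y,b)=b\big((y,x),(y,y)\big),
\]
so the image lies in $C$. If $a\in X$, then $a(b,b)=b$. Hence
$X\times X\subseteq C$, and this set is a class of
$\theta_1\wedge\theta_2=\Theta$.
\end{proof}

Suppose now that $\mathcal V$ is not congruence modular. The inverse
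image $s_y^{-1}(\gamma)$ is a congruence of $\m F$. It lies below
$s_y^{-1}(\theta_1)=\theta$, and by Lemma~\ref{I} it does not relate
$x$ to $y$. Use Zorn's Lemma to enlarge it to a congruence
$\delta\le\theta$ that is maximal for not relating $x$ to $y$. Since
$\theta=\Cg(x,y)$, we have
\begin{equation}\label{delta}
s_y^{-1}(\gamma)\le\delta\prec\theta.
\end{equation}
The pair that generates $\gamma$ is not in $\delta_1$. Therefore
\begin{equation}\label{top}
\gamma\not\le\delta_1\quad\text{and}\quad
\delta_1\prec\Theta=\delta_1\vee\gamma.
\end{equation}
We keep this $\delta$ through the proof of Theorem~\ref{maclane}.

Call a congruence $\eps\le\theta$ of $\m F$ \emph{safe} if
$\gamma\vee(\delta_1\wedge\eps_2)$ does not relate $(x,y)$ to $(y,y)$.

\begin{lm}\label{safe}
If $\eps\le\theta$, and $s_b^{-1}(\gamma)\le\delta$ for every
$b\in y/\eps$, then $\eps$ is safe. In particular, the equality
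relation is safe.
\end{lm}

\begin{proof}
The set $U=(x/\delta)\times(y/\eps)$ lies in $X\times X$ and is a class
of $\delta_1\wedge\eps_2$. We check that it is also a union of
$\gamma$-classes. Let $(a,b)\in U$ be $\gamma$-related to $(a',b')$.
Since $\gamma\le\eta_2\le\Theta$, we have $b'=b$ and $a'\in X$. The two
elements are then $s_b(a)$ and $s_b(a')$, so
$(a,a')\in s_b^{-1}(\gamma)\le\delta$. Thus $(a',b')\in U$.

It follows that $U$ is a class of $\gamma\vee(\delta_1\wedge\eps_2)$.
It contains $(x,y)$ and does not contain $(y,y)$, so $\eps$ is safe.
The last statement follows from (\ref{delta}).
\end{proof}

We can now prove Fact (II), which answers Question 1.

\begin{thm}\label{lower}
If $\Con(\m C_{\mathcal V})$ is lower semimodular, then $\mathcal V$ is
congruence modular.
\end{thm}

\begin{proof}
Suppose that $\mathcal V$ is not congruence modular. From (\ref{top})
and $\gamma\le\eta_2\le\Theta$ we get
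$\delta_1\prec\delta_1\vee\eta_2$. On the other hand,
\[
\delta_1\wedge\eta_2\;<\;\gamma\vee(\delta_1\wedge\eta_2)\;<\;\eta_2.
\]
The first inequality is strict because $\gamma\not\le\delta_1$. The
second is strict because $\eta_2$ relates $(x,y)$ to $(y,y)$ while, by
Lemma~\ref{safe}, the middle congruence does not. Hence $\Con(\m C)$ is
not lower semimodular.
\end{proof}

We turn to Fact (III). The congruence identity enters only through the
following consequence of Theorem~\ref{kk}: a congruence class that
contains three corners of a rectangle contains the fourth.

\begin{lm}\label{corners}
Assume that $\mathcal V$ satisfies a nontrivial congruence identity.
Let $\psi\in\Con(\m C)$ and $a,b,c,d\in X$. If $(c,b)$ and $(a,d)$ are
both $\psi$-related to $(a,b)$, then so is $(c,d)$.
\end{lm}

\begin{proof}
Using the terms of Theorem~\ref{kk}, put
\[
w_i=f_i\big((c,d),(c,b),(a,d),(a,b)\big)
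=\big(f_i(c,c,a,a),\,f_i(d,b,d,b)\big).
\]
Then $w_0=(c,d)$ and $w_n=(a,b)$. For odd $i$ we have $w_i=w_{i+1}$.
For even $i$ we have $(w_i,w_{i+1})\in\psi$, because the last three
arguments are $\psi$-related.
\end{proof}

\begin{thm}\label{maclane}
Assume that $\mathcal V$ satisfies a nontrivial congruence identity.
If $\Con(\m C_{\mathcal V})$ satisfies Mac Lane's condition, then
$\mathcal V$ is congruence modular.
\end{thm}

\begin{proof}
Suppose that $\mathcal V$ is not congruence modular. The map
$\eps\mapsto\gamma\vee(\delta_1\wedge\eps_2)$ preserves unions of
nonempty chains. By Lemma~\ref{safe} and Zorn's Lemma there is
therefore a maximal safe congruence $\eps$. We shall find a larger one.

Put $\alpha=\gamma\vee(\delta_1\wedge\eps_2)$. Then
\[
\delta_1\wedge\eps_2\;<\;\alpha\;<\;\eps_2\;<\;
\Theta=\alpha\vee\delta_1.
\]
The equality and the strictness of the first inequality come from
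(\ref{top}). The second inequality is strict because $\eps$ is safe.
The third is strict because (\ref{top}) shows that $\theta$ is not
safe. Mac Lane's condition now gives $\beta\in\Con(\m C)$ with
\begin{equation}\label{beta}
\delta_1\wedge\eps_2<\beta\le\delta_1\quad\text{and}\quad
(\alpha\vee\beta)\wedge\eps_2=\alpha.
\end{equation}
Let $\psi=\alpha\vee\beta$. The elements $(x,y)$ and $(y,y)$ are
related by $\eps_2$ and not by $\alpha$, so they are not related by
$\psi$. Define $\eps'\in\Con(\m F)$ by $\eps'_2=\beta\vee\eps_2$. The
first half of (\ref{beta}) gives $\beta\not\le\eps_2$, so
$\eps<\eps'\le\theta$.

\begin{clm}\label{allornothing}
For each $b\in X$, the congruence $s_b^{-1}(\psi)$ is either $\delta$
or $\theta$.
\end{clm}

\cproof
If $(a,a')\in\delta$, then $(a,a')\in\theta$, so $a(b,b)=a'(b,b)$.
Thus $s_b(a)$ and $s_b(a')$ are related by
$\delta_1\wedge\eta_2\le\psi$. This shows that
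$\delta\le s_b^{-1}(\psi)$. From $\psi\le\theta_1$ we get
$s_b^{-1}(\psi)\le\theta$. Now use $\delta\prec\theta$.
\cqed

\bigskip

Let $Z=\{b\in X : s_b^{-1}(\psi)=\theta\}$. Equivalently, $Z$ is the
set of those $b\in X$ whose row lies in a single $\psi$-class. We have
seen that $y\notin Z$.

\begin{clm}\label{saturated}
$Z$ is a union of $\eps'$-classes.
\end{clm}

\cproof
It suffices to show that $X\times Z$ is a union of $\beta$-classes and
a union of $\eps_2$-classes. Let $(a,b)\in X\times Z$ be related to
$(a',d)$ by one of these two congruences. Both lie below $\Theta$, so
$a',d\in X$.

In either case $(a,b)$ is $\beta$-related to $(a,d)$. Indeed, if the
congruence is $\eps_2$, then these two elements are related by
$\delta_1\wedge\eps_2\le\beta$. If it is $\beta$, then
$(a,a')\in\delta$, so $(a',d)$ and $(a,d)$ are related by
$\delta_1\wedge\eta_2\le\beta$, and we use transitivity.

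Now let $c\in X$ be arbitrary. The element $(a,b)$ is $\psi$-related
to $(a,d)$ because $\beta\le\psi$, and to $(c,b)$ because $b\in Z$. By
Lemma~\ref{corners} it is $\psi$-related to $(c,d)$. Hence the row of
$d$ lies in a single $\psi$-class, and $(a',d)\in X\times Z$.
\cqed

\bigskip

Since $y\notin Z$, Claim~\ref{saturated} shows that $y/\eps'$ is
disjoint from $Z$. By Claim~\ref{allornothing},
$s_b^{-1}(\gamma)\le s_b^{-1}(\psi)=\delta$ for every $b\in y/\eps'$.
Lemma~\ref{safe} now shows that $\eps'$ is safe, which contradicts the
maximality of $\eps$.
\end{proof}

\begin{cor}\label{summary}
The following are equivalent for any variety $\mathcal V$.
\begin{enumerate}
\item $\mathcal V$ is congruence modular.
\item $\mathcal V$ is congruence lower semimodular.
\item $\mathcal V$ satisfies a nontrivial congruence identity, and its
congruence lattices satisfy Mac Lane's condition. \qed
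\end{enumerate}
\end{cor}

\begin{remark}\label{finite}
If $\mathcal V$ is $2$-finite, then $\m C_{\mathcal V}$ is finite, so
the different forms of each kind of semimodularity agree for its
congruence lattice. In this case Theorem~\ref{lower} gives Kearnes's
theorem \cite{kearnes}, for either form of lower semimodularity.
Theorem~\ref{maclane} gives a positive answer to Question 2 for
$2$-finite varieties, which includes the locally finite case from
\cite{ak1}. The variety of sets shows that the congruence identity
cannot be omitted from Theorem~\ref{maclane}.
\end{remark}

\section{A nonmodular example}\label{negative}

In this section we construct a variety $\mathcal W$ and prove the
following Facts about it:
\begin{enumerate}
\item[(IV)] $\mathcal W$ is $4$-permutable.
\item[(V)] $\mathcal W$ is congruence upper semimodular and congruence
weakly lower semimodular.
\item[(VI)] $\mathcal W$ is not congruence modular.
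\end{enumerate}

The construction follows the pattern of Polin's variety \cite{polin},
whose members are families of Boolean algebras indexed by a Boolean
algebra. Our description of congruences by pairs is modeled on the one
that Day and Freese \cite{day-freese} gave for that variety. We use
families of vector spaces indexed by a quasiordered commutative ring.
The quasiorder is chosen so that it is the usual order on $\mathbb Z$,
yet relates in both directions any two elements that are congruent
modulo a minimal ideal.

All rings are commutative with $1$, and the zero ring is allowed. For a
ring $R$, let $P(R)$ be the set of finite sums of elements of the forms
\[
r^2\qquad\text{and}\qquad r^2(t^2+t)\qquad\qquad(r,t\in R).
\]
Define a quasiorder on $R$ by $b\sqsubseteq c$ if $c-b\in P(R)$, and
put
\[
b\sqcup c=c+(c-b)^2=b+\big((c-b)^2+(c-b)\big).
\]
Then $b\sqcup b=b$, and $b,c\sqsubseteq b\sqcup c$. If $b$ and $c$ lie
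in the same coset of an ideal, then $b\sqcup c$ lies in that coset too.
Hence \emph{every coset of an ideal is directed} by $\sqsubseteq$.

For a ring $R$ and a vector space $M$ over $\mathbb F_2$, let
$\m A(R,M)$ be the algebra on $R\times M$ with the following
operations. The ring operations $+,-,\cdot,0,1$ act as usual in the
first coordinate and return $0$ in the second. There are three further
operations:
\begin{align*}
\rho\big((b,m),(r,n)\big)&=(b+r^2,\;m),\\
\tau\big((b,m),(r,n),(t,k)\big)&=\big(b+r^2(t^2+t),\;m\big),\\
(b,m)\oplus(c,n)&=(b\sqcup c,\;m+n).
\end{align*}
Let $\mathcal W$ be the variety generated by all the algebras
$\m A(R,M)$. Fact (IV) is a calculation.

\begin{lm}\label{IV}
$\mathcal W$ is $4$-permutable.
\end{lm}

\begin{proof}
Let
\begin{align*}
p_1(x,y,z)&=\tau(x,\,1,\,z-y),\\
p_2(x,y,z)&=x\oplus(y\oplus z),\\
p_3(x,y,z)&=\rho\big(\rho(z,\,y-x),\;(x\oplus y)-x\big).
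\end{align*}
In $\m A(R,M)$ take $x=(b,m)$ and $y=(c,n)$, and put $e=b\sqcup c$.
Then $p_1(x,y,y)=x$, $p_3(x,x,y)=y$, and
\begin{align*}
p_1(x,x,y)&=(e,m)=p_2(x,y,y),\\
p_2(x,x,y)&=\big(e+(e-b)^2,\;n\big)=p_3(x,y,y).
\end{align*}
Now apply Theorem~\ref{hm}.
\end{proof}

To prepare for Fact (V) we determine the congruence lattices in
$\mathcal W$. A product of algebras of the form $\m A(R,M)$ is
isomorphic to another such algebra. Every member of $\mathcal W$ is
therefore a homomorphic image of some subalgebra $\m S\le\m A(R,M)$,
and its congruence lattice is isomorphic to an interval of
$\Con(\m S)$. So it suffices to study $\Con(\m S)$.

Fix such an $\m S$. After replacing $R$ by a subring we may assume that
$S$ projects onto $R$; the quasiorder $\sqsubseteq$ is computed in this
subring. Put $M_b=\{m : (b,m)\in S\}$. Closure under $\oplus$ shows that
each $M_b$ is a subspace of $M$. Closure under $\rho$ and $\tau$ shows
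that $b\sqsubseteq c$ implies $M_b\subseteq M_c$.

By a \emph{system} we mean a family $N=(N_b)_{b\in R}$ of subspaces
$N_b\le M_b$ such that $b\sqsubseteq c$ implies $N_b\subseteq N_c$. The
systems form a modular lattice $L$ under coordinatewise intersection
and sum. For a system $N$ and an ideal $I$ of $R$, define
\[
N[b+I]=\bigcup_{c\in b+I}N_c\qquad\text{and}\qquad
(N^I)_b=M_b\cap N[b+I].
\]
The union is directed, so it is a subspace. If $b\sqsubseteq b'$, then
$c\sqsubseteq c+(b'-b)$ for every $c$, and so
\begin{equation}\label{monotone}
b\sqsubseteq b'\quad\text{implies}\quad N[b+I]\subseteq N[b'+I].
\end{equation}
Thus $N^I$ is a system. It contains $N$ and satisfies
$N^I[b+I]=N[b+I]$, so $N\mapsto N^I$ is a closure operator on $L$. Let
$L_I$ be the lattice of systems that are closed under this operator.

\begin{lm}\label{closure}
Each lattice $L_I$ is modular. If $I\subseteq J$, then
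$L_J\subseteq L_I$ as sets, and $N\mapsto N^J$ is a lattice
homomorphism of $L_I$ onto $L_J$.
\end{lm}

\begin{proof}
For any system $N$ we have $N\le N^I\le N^J$, so $L_J\subseteq L_I$.
The map $N\mapsto N^J$ is a closure operator on $L_I$ with image $L_J$,
so it takes joins in $L_I$ to joins in $L_J$. Since cosets are
directed,
\[
(N\cap K)[b+J]=N[b+J]\cap K[b+J],
\]
so it also preserves binary meets. Taking $I$ to be the zero ideal, we
see that every $L_J$ is a homomorphic image of the modular lattice $L$.
\end{proof}

For an ideal $I$ and a system $N\in L_I$, let $\cg IN$ be the relation
on $S$ that relates $(b,m)$ to $(c,n)$ when
\[
b-c\in I\qquad\text{and}\qquad m+n\in N[b+I].
\]

\begin{lm}\label{congruences}
The congruences of $\m S$ are exactly the relations $\cg IN$. We have
$\cg IN\le\cg JK$ if and only if $I\subseteq J$ and $N\le K$.
Consequently,
\begin{align*}
\cg IN\wedge\cg JK&=\cg{I\cap J}{\,N\cap K},\\
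\cg IN\vee\cg JK&=\cg{I+J}{\,(N+K)^{I+J}}.
\end{align*}
\end{lm}

\begin{proof}
Each $N[b+I]$ is an $\mathbb F_2$-subspace, so $\cg IN$ is an
equivalence relation. The first coordinate of any basic operation is a
polynomial in the first coordinates of its arguments. The second
coordinate is a sum, possibly empty, of second coordinates of
arguments, and each argument in this sum has first coordinate
$\sqsubseteq$ that of the result. By (\ref{monotone}), $\cg IN$ is a
congruence.

For any congruence $\psi$ of $\m S$, put
\begin{equation}\label{recover}
I=\{b : (b,0)\mathrel\psi(0,0)\},\qquad
N_b=\{m\in M_b : (b,m)\mathrel\psi(b,0)\}.
\end{equation}
When $\psi$ is one of the congruences just constructed, these formulas
return the ideal and the system that define it. This proves the
statement about the order.

Now let $\psi$ be arbitrary, and define $I$ and $N$ by (\ref{recover}).
The ring operations make $R\times\{0\}$ a copy of $R$, so $I$ is an
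ideal, and $(b,0)\mathrel\psi(c,0)$ exactly when $b-c\in I$.
Compatibility with $\oplus$, $\rho$ and $\tau$ shows that $N$ is a
system. We record two observations.
\begin{enumerate}
\item[(a)] If $b-c\in I$ and $m\in M_b\cap M_c$, then
$(b,m)\mathrel\psi(c,m)$. Indeed,
\begin{align*}
(b,m)=(b,m)\oplus(b,0)\;&\mathrel\psi\;(b,m)\oplus(c,0)
=(b\sqcup c,m),\\
(c,m)=(c,0)\oplus(c,m)\;&\mathrel\psi\;(b,0)\oplus(c,m)
=(b\sqcup c,m).
\end{align*}
\item[(b)] If $m,n\in M_b$, then $(b,m)\mathrel\psi(b,n)$ exactly when
$m+n\in N_b$. Both directions follow by applying the polynomial
$z\mapsto z\oplus(b,n)$.
\end{enumerate}
If $b-c\in I$ and $m\in M_b\cap N_c$, then (a) gives
\[
(b,m)\mathrel\psi(c,m)\mathrel\psi(c,0)\mathrel\psi(b,0).
\]
Hence $m\in N_b$, which shows that $N\in L_I$.

Finally, let $(b,m),(c,n)\in S$. If they are $\psi$-related, then
applying $z\mapsto z+0$ gives $b-c\in I$. Assuming that $b-c\in I$, put
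$e=b\sqcup c$. Then $e\in b+I$ and $m,n\in M_e$. By (a) and (b), the
two elements are $\psi$-related exactly when $m+n$ belongs to
$N_e=M_e\cap N[b+I]$. Thus $\psi=\cg IN$. The formulas for meet and
join follow from the description of the order and
Lemma~\ref{closure}.
\end{proof}

The next lemma is the reason for our choice of $P(R)$.

\begin{lm}\label{minimal}
If $I\prec J$ in the lattice of ideals of $R$, then
$J\subseteq P(R)+I$ and $L_I=L_J$.
\end{lm}

\begin{proof}
The quotient map carries $P(R)$ onto $P(R/I)$. For the first statement
we may therefore assume that $I=0$, so that $J$ is a minimal ideal. Let
$w\in J$. Since $w=(w^2+w)-w^2$, it suffices to show that
$-w^2\in P(R)$. If $2w^2=0$, then $-w^2=w^2\in P(R)$. Otherwise $2w^2$
generates $J$, so $w=2w^2r$ for some $r\in R$. For $t=-wr$ we have
$2tw=-w$, and hence
\[
(2w)^2(t^2+t)=(2tw)^2+2w(2tw)=w^2-2w^2=-w^2.
\]
So $-w^2\in P(R)$ in this case as well.

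For the second statement let $c\in b+J$, and write $b-c=p+i$ with
$p\in P(R)$ and $i\in I$. Then $c\sqsubseteq c+p$ and $c+p\in b+I$. It
follows that $N[b+J]=N[b+I]$ for every system $N$, so the two closure
operators coincide.
\end{proof}

We are ready for Fact (V).

\begin{lm}\label{V}
$\Con(\m S)$ is upper semimodular and weakly lower semimodular.
\end{lm}

\begin{proof}
We begin by listing the covering pairs.

\begin{clm}\label{covers}
We have $\cg IN\prec\cg JK$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $I=J$, and $N\prec K$ in $L_I$;
\item[(ii)] $N=K$, and $I\prec J$.
\end{enumerate}
\end{clm}

\cproof
If $\cg IN\le\cg JK$, then $K\in L_J\subseteq L_I$, and $\cg IK$ lies
between the two congruences. So a covering pair has $I=J$ or $N=K$.
If $I=J$, the interval between the two congruences is isomorphic to the
interval $[N,K]$ of $L_I$. If $N=K$, it is isomorphic to the interval
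$[I,J]$ of the ideal lattice, since $K\in L_{I'}$ for every ideal
$I'\subseteq J$.
\cqed

\bigskip

To prove upper semimodularity, let $\alpha=\cg IN\prec\beta$ and
$\alpha\le\psi=\cg JK$. We must show that $\psi\preceq\beta\vee\psi$.

Suppose that $\alpha\prec\beta$ is of kind (i), say $\beta=\cg I{N'}$.
Then $\beta\vee\psi=\cg J{K\vee(N')^J}$, where the inner join is taken
in $L_J$. A surjective lattice homomorphism maps intervals onto
intervals, so Lemma~\ref{closure} gives $N^J\preceq(N')^J$ in $L_J$.
Since $N^J\le K$ and $L_J$ is modular, $K\preceq K\vee(N')^J$. Hence
$\psi\preceq\beta\vee\psi$.

Suppose that it is of kind (ii), say $\beta=\cg{I'}N$. The ideal
lattice is modular, so $J\preceq I'+J$. By Lemma~\ref{minimal} we have
$K\in L_J=L_{I'+J}$. Hence $\beta\vee\psi=\cg{I'+J}K$, and again
$\psi\preceq\beta\vee\psi$.

To prove weak lower semimodularity, let $\alpha$ and $\beta$ be
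distinct lower covers of $\cg JK$. If both covers are of kind (i), then
$\alpha$ and $\beta$ cover their meet because $L_J$ is modular. If both
are of kind (ii), the same follows from modularity of the ideal
lattice. In the remaining case we may write $\alpha=\cg IK$ with
$I\prec J$, and $\beta=\cg JN$ with $N\prec K$ in $L_J$. Their meet is
$\cg IN$. It is covered by $\beta$, by (ii). It is covered by $\alpha$,
by (i), because $L_I=L_J$ by Lemma~\ref{minimal}.
\end{proof}

It remains to check Fact (VI), which we do in the proof of the final
theorem.

\begin{thm}\label{example}
There is a variety in a finite language that is $4$-permutable,
congruence upper semimodular and congruence weakly lower semimodular,
but is not congruence modular.
\end{thm}

\begin{proof}
By Lemmas~\ref{IV} and~\ref{V}, we only have to show that $\mathcal W$
is not congruence modular. Take $\m S=\m A(\mathbb Z,\mathbb F_2)$.
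Since $t^2+t\ge0$ for every integer $t$, the set $P(\mathbb Z)$
consists of the nonnegative integers, and $\sqsubseteq$ is the usual
order. Let $O$ and $E$ be the least and greatest systems. Define a
system $N$ by $N_b=\mathbb F_2$ for $b\ge0$ and $N_b=0$ for $b<0$. Then
$O<N<E$, $O^{\mathbb Z}=O$ and $N^{\mathbb Z}=E$. By
Lemma~\ref{congruences}, the two congruences
\[
\cg0N<\cg0E
\]
are both complements of $\cg{\mathbb Z}O$. Hence $\Con(\m S)$ contains
a pentagon.
\end{proof}

\begin{remark}
In any congruence lattice of $\mathcal W$, every interval of finite
length is both upper and lower semimodular, and so is modular. In
particular, the nonmodularity of $\mathcal W$ is not visible in any of
its finite members.
\end{remark}

By Remark~\ref{finite}, upper semimodularity is described by Day's
Maltsev condition among the $2$-finite varieties that satisfy a
nontrivial congruence identity. Without the finiteness hypothesis, no
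other Maltsev condition can take its place.

\begin{cor}\label{nomaltsev}
No Maltsev condition is equivalent to congruence upper semimodularity
for all $4$-permutable varieties.
\end{cor}

\begin{proof}
Expand $\m A(\mathbb Z,\mathbb F_2)$ by the unary operation that sends
$(b,m)$ to $(0,0)$ if $b=0$ and to $(1,0)$ otherwise. The variety
generated by this expansion satisfies every Maltsev condition that
$\mathcal W$ satisfies, including the one for $4$-permutability. The
congruences of the expansion are those $\cg IK$ for which $I=0$ or
$I=\mathbb Z$. In the notation of the preceding proof,
$\cg{\mathbb Z}O$ is now an atom, and its join with $\cg0N$ does not
cover $\cg0N$. So this variety is not congruence upper semimodular,
although $\mathcal W$ is.
\end{proof}

\end{document}
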